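% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title An involution and the generalized Springer correspondence\endtitle
\endtopmatter
\document
\define\cw{\Cal W}
\define\cs{\Cal S}
\define\ce{\Cal E}
\define\ql{\bar{\bold Q}_l}
\define\tr{\operatorname{tr}}
\define\inv{^{-1}}
\define\nl{\newline}
\NoBlackBoxes

\head Introduction\endhead

\subhead 0.1\endsubhead
Let $G$ be a simply connected, almost simple group over an algebraically closed field $\bold k$ of characteristic $p\ge0$. Consider the pairs formed by a unipotent class of $G$ and an irreducible equivariant local system on it. Lusztig \cite{L1} divided these pairs into blocks, each attached to a cuspidal local system on a unipotent class of a Levi subgroup $L$. He put each block in bijection with the irreducible representations of $\cw=N_G(L)/L$. For exceptional $G$ this generalized Springer correspondence was computed by Spaltenstein \cite{S}, with an ambiguity in two situations:

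(a) $G$ has type $E_6$, $p\ne3$ and $L$ has type $A_2A_2$;

(b) $G$ has type $E_8$, $p=3$ and $L$ has type $E_6$.
\nl
Each situation involves two blocks, and $\cw$ has type $G_2$. What \cite{S} leaves open is which of two pairs belongs to the reflection representation $\rho$ of $\cw$, and which to the other two-dimensional irreducible representation $\rho'$.

\subhead 0.2\endsubhead
Lusztig settled (a) for $p\ne2$ in \cite{L5, Theorem 5.5}, and stated that the result persists for $p=2$. He showed that a certain open subset of a three-dimensional Springer fibre has Euler characteristic $1$ under one alternative and $-1$ under the other. He then confined this number to $\{0,1,2\}$ by a long study of irreducible components of Springer fibres and their intersections, in types $D_4$, $D_5$, $A_5$ and $E_6$. For (b) he made a conjecture, which Hetz \cite{H} proved using Hecke algebras, unipotent characters and computer calculations.

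\subhead 0.3\endsubhead
This paper gives a short proof of Lusztig's theorem (see Theorem 4.3) in which no component of a Springer fibre appears. The same argument proves the theorem of Hetz.

The idea is as follows. Take an involution $z$ in the connected centre of $L$ and a regular unipotent element $u$ of the centralizer of $z$. On the generalized Springer fibre $X_u$ the element $z$ has three fixed points, one for each involution in a two-dimensional torus. There is a map $X_u\to X'_u$ whose fibres are points and projective lines, and the cohomology of $X'_u$ is the part of that of $X_u$ invariant under a simple reflection of $\cw$. An involution has at most two isolated fixed points on a line, so $z$ has at least two fixed points on $X'_u$. By the Lefschetz formula, the wrong alternative would allow only one.

\subhead 0.4\endsubhead
The class and the reflection on which the alternatives are tested are those of \cite{L5}, and the use of a triple covering in 3.1 also comes from there. No result of \cite{L5} or \cite{H} is assumed. The pairing in 2.1 is the elliptic pairing studied by Reeder \cite{R}; its relation to the matrix equation 1.5 is developed by Ciubotaru and He \cite{CH}. Statement 2.3(a) is modelled on the work of Borho and MacPherson \cite{BM}. As far as I know, the count in 3.2 and its use in 4.1 are new.

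\subhead 0.5\endsubhead
{\it Notation.} From now on $G,L,p$ are as in 0.1(a) or 0.1(b). Sheaves have coefficients in $\ql$, where $l\ne p$. We write $H^*_c$ for the virtual vector space $\sum_j(-1)^jH^j_c$, and $\chi(V)=\dim H^*_c(V,\ql)$. A virtual representation of $\cw$ is identified with its character. Determinants of elements of $\cw$ are taken in $\rho$. The unipotent radical of a parabolic subgroup $P$ is $U_P$, the centre of $L$ is $Z_L$, and a superscript $z$ or $\sigma$ denotes fixed points. Results quoted from \cite{DL} and \cite{L2} hold for $p=0$ by the usual reduction to large characteristic.

\head Contents\endhead

1. Preliminaries.

2. The representations $F_h$.

3. Fixed points of an involution.

4. The main result.

5. Final comments.

\head 1. Preliminaries\endhead

\subhead 1.1\endsubhead
We take $L$ to be the Levi subgroup of a standard parabolic subgroup $P$. The torus $Z_L^0$ has dimension $2$, and $\cw$ acts on its cocharacters through $\rho$. The group $Z_L/Z_L^0$ is a quotient of the centre of $G$, so its order is odd.

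Exactly one simple root $\alpha$ is orthogonal to all roots of $L$. Its reflection gives a simple reflection $\sigma$ of $\cw$. Let $Q$ be the parabolic subgroup obtained from $P$ by adjoining $-\alpha$, so that $Q/P$ is a projective line. The root subgroups of $\pm\alpha$ generate, together with $Z_L^0U_Q$, a connected normal subgroup of $Q$ with quotient $\bar L=L/Z_L^0$. Thus the projection $P\to\bar L$ extends to a homomorphism $\phi:Q\to\bar L$.

Let $C$ be the regular unipotent class of $\bar L$. The centralizer in $\bar L$ of an element of $C$ has a component group $\mu$ of order $3$, so $C$ has an equivariant principal $\mu$-covering $\tilde C$. The two cuspidal local systems in 0.1 are the rank one local systems on $C$ given by the nontrivial characters of $\mu$. We fix one of them, $\cs_0$.

\subhead 1.2\endsubhead
Define smooth irreducible $G$-varieties
$$\align
X&=\{(g,xP)\in G\times G/P;\ x\inv gx\in P,\ \phi(x\inv gx)\in C\},\\
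X'&=\{(g,xQ)\in G\times G/Q;\ x\inv gx\in Q,\ \phi(x\inv gx)\in C\}.
\endalign$$
Pulling back $\tilde C$ by $\phi$ gives $G$-equivariant principal $\mu$-coverings of $X$ and $X'$. Likewise $\cs_0$ gives local systems $\cs$ on $X$ and $\cs'$ on $X'$. Let $\pi:X\to G$, $\pi':X'\to G$ be the projections, with fibres $X_g\subset G/P$, $X'_g\subset G/Q$.

The natural map $f:X\to X'$ is proper and $\cs=f^*\cs'$. Since $\phi$ is defined on all of $Q$, we have:

(a) {\it The fibre of $f$ at $(g,xQ)$ is the set of fixed points of $g$ on the projective line $xQ/P$.}
\nl
In particular $f$ is surjective, and a finite fibre has at most two points.

\subhead 1.3\endsubhead
We recall the construction of the correspondence from \cite{L1, 3.2--3.5, 4.3, 4.5, 9.2}; it takes the following form because $\cs_0$ is clean \cite{L2, 23.1}. Let $Y$ be the set of conjugates of those $g\in L\cap\phi\inv(C)$ whose semisimple part has connected centralizer $L$ in $G$. It is smooth, and open dense in the closure of $\pi(X)$. The map $(g,xL)\mapsto(g,xP)$ identifies
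$$\tilde Y=\{(g,xL)\in Y\times G/L;\ x\inv gx\in L\cap\phi\inv(C)\}$$
with $\pi\inv(Y)$. The action of $\cw$ on $G/L$ makes $\tilde Y\to Y$ a principal $\cw$-covering.

The complex $K=\pi_!\cs$ is the intersection cohomology extension of the local system $K|_Y$. The group $\cw$ acts on $K$, each element acting through a lifting to $\cs$ of its action on $\tilde Y$. Hence $\cw\times Z_G(g)$ acts on the stalks $H^j_c(X_g,\cs)$.

\subhead 1.4\endsubhead
Let $s$ be the sign character of $\cw$. Let $\epsilon$ be the linear character with value $-1$ on $\sigma$ and $1$ on the other simple reflection. Put $\epsilon'=\epsilon\otimes s$. We have $\rho'=\rho\otimes\epsilon$.

The following facts are contained in \cite{S}. The block of $\cs_0$ consists of six pairs $(C_h,\ce_h)$, $h\in\{0,1,3,4,9,12\}$. Here $C_h$ has codimension $2h$ in the unipotent variety and $\ce_h$ has rank one. The corresponding representations $E_h$ of $\cw$ satisfy
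$$E_0=1,\quad E_1=\epsilon,\quad\{E_3,E_4\}=\{\rho,\rho'\},\quad E_9=\epsilon',\quad E_{12}=s.$$
By the definition of the correspondence \cite{L1, 6.5}, the restriction of $K$ to the unipotent variety is $\bigoplus_hE_h\otimes IC(\bar C_h,\ce_h)[-2h]$.

\subhead 1.5\endsubhead
Let $q$ be an indeterminate and let $\Omega$ be the matrix with entries
$$\Omega_{h,i}=q^{-h-i}\,\frac1{12}\sum_{w\in\cw}\frac{E_h(w)E_i(w)}{\det(q-w)}.$$
By \cite{L2, \S24}, there is a unique factorization $\Omega={}^t\Pi\Lambda\Pi$ over $\bold Q(q)$ with $\Lambda$ diagonal, $\Pi_{h,h}=1$ and $\Pi_{h,i}=0$ for $i>h$. Moreover:

(a) {\it The entries of $\Pi$ are polynomials. For unipotent $u$, the virtual $Z_G(u)$-module $\sum_j(-1)^j\Cal H^j_uIC(\bar C_i,\ce_i)$ is $\Pi_{h,i}(1)\,\ce_{h,u}$ if $u\in C_h$, and is zero if $u$ lies in no $C_h$.}
\nl
For good $p$, which is the case of \cite{L5, Theorem 5.5}, this is contained in \cite{L2, 24.8}. For bad $p$ see 5.1. These statements hold whichever alternative in 1.4 is true.

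Put $F_h=\sum_{i\le h}\Pi_{h,i}(1)E_i$. From (a) and 1.4 we get:

(b) {\it For unipotent $u$, the virtual $\cw\times Z_G(u)$-module $H^*_c(X_u,\cs)$ is $F_h\otimes\ce_{h,u}$ if $u\in C_h$, and is zero if $u$ lies in no $C_h$.}

\head 2. The representations $F_h$\endhead

\subhead 2.1\endsubhead
For virtual representations $F,F'$ of $\cw$ put
$$(F,F')=\frac1{12}\sum_{w\in\cw}\det(1-w)F(w)F'(w).$$
We show:

(a) {\it $(F_h,F_i)=0$ for $h\ne i$.}
\nl
The matrix $(q^{h+i}\Omega_{h,i})$ represents multiplication by $\det(q-w)\inv$ in the orthonormal basis $(E_h)$ of class functions. Therefore
$$(\Omega\inv)_{h,i}=q^{h+i}\,\frac1{12}\sum_{w\in\cw}\det(q-w)E_h(w)E_i(w).$$
The matrix $\Pi\,\Omega\inv\,{}^t\Pi=\Lambda\inv$ is diagonal. Setting $q=1$ gives (a).

\subhead 2.2\endsubhead
We show:

(a) {\it $F_0=1$ and $F_1=\epsilon$. If $E_3=\rho$ then $F_3=\rho+1$. If $E_3=\rho'$ then $F_3=\rho'+\epsilon$.}

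(b) {\it If $h>3$ then $\dim F_h$ is even.}
\nl
The function $\det(1-w)$ is the character of $1-\rho+s$. So $(F,1)$ and $(F,\epsilon)$ are the ordinary inner products of $F$ with $1-\rho+s$ and with $\epsilon-\rho'+\epsilon'$. Clearly $F_0=1$. We have $F_1=\epsilon+n\cdot1$ with $n=(F_1,1)=0$. Write $F_3=E_3+a\cdot1+b\epsilon$. The equations $(F_3,1)=(F_3,\epsilon)=0$ say that $a$ is the multiplicity of $\rho$ in $E_3$ and $b$ is that of $\rho'$. This proves (a).

The function $\det(1-w)$ is positive on the three conjugacy classes of nontrivial rotations and vanishes elsewhere. So $(\,,)$ is a positive definite form on the real functions on these three classes. One of the classes is $\{-1\}$, and $F(-1)\equiv\dim F\pmod 2$ for any $F$. Hence $F_0,F_1,F_3$ restrict to nonzero functions, which form an orthogonal basis by 2.1(a). For $h>3$ the function $F_h$ is orthogonal to this basis, so $F_h(-1)=0$. This proves (b).

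\subhead 2.3\endsubhead
We show:

(a) {\it For any $g$ there are $Z_G(g)$-equivariant isomorphisms}
$$H^j_c(X'_g,\cs')\cong H^j_c(X_g,\cs)^\sigma.$$
Put $K'=\pi'_!\cs'$, and write $K=K^+\oplus K^-$, where $\sigma$ acts on $K^\pm$ as $\pm1$. The map $f$ is proper, surjective and generically finite, between smooth irreducible varieties. So the trace map splits $\cs'\to f_*\cs$, and $f^*:K'\to K$ makes $K'$ a direct summand of $K$. Thus $K',K^+,K^-$ are the intersection cohomology extensions of their restrictions to $Y$.

Since $\sigma$ has a representative in $Q$, we have $f\sigma=f$ on $\tilde Y$. By 1.2(a) the fibres of $f|_{\tilde Y}$ are therefore the $\sigma$-orbits. It follows that $\sigma$ has a canonical involutive lifting $\iota$ to $\cs=f^*\cs'$, and that $K'|_Y$ is the $\iota$-invariant part of $K|_Y$. As $\tilde Y$ is connected and $\cs$ has rank one, the only involutive liftings are $\pm\iota$. Hence $f^*$ identifies $K'$ with $K^+$ or with $K^-$, first over $Y$ and then everywhere.

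For $g$ regular unipotent, $X_g$ and $X'_g$ are points, and $\cw$ acts on $H^0(X_g,\cs)$ through $E_0=1$. At such $g$ the stalk of $K^-$ vanishes and that of $K'$ does not. So $K'=K^+$, and (a) follows by taking stalks.

\head 3. Fixed points of an involution\endhead

\subhead 3.1\endsubhead
We use the Lefschetz formula \cite{DL, 3.2}. Let $ab$ be an automorphism of finite order of a variety $V$, where $a,b$ commute, $a$ has order prime to $p$ and $b$ has order a power of $p$ (with $b=1$ if $p=0$). The formula says that $\tr(ab,H^*_c(V,\ql))=\tr(b,H^*_c(V^a,\ql))$.

Let $u\in G$ and let $(V,\Cal L)$ be $(X_u,\cs)$ or $(X'_u,\cs')$. We show:

(a) {\it If $p\ne2$ and $z\in Z_G(u)$ is an involution with $V^z$ finite, then}
$$\tr(z,H^*_c(V,\Cal L))=|V^z|.$$

(b) {\it If $p\ne3$, then $\dim H^*_c(V,\Cal L)=\chi(V)$.}
\nl
Put $y=z$ in (a) and $y=1$ in (b). Let $\tilde V\to V$ be the $\mu$-covering from 1.2. The actions of $y$ and $\mu$ on $\tilde V$ commute, and any $\kappa\in\mu-\{1\}$ acts freely. We claim that $y\kappa$ has trace zero on $H^*_c(\tilde V,\ql)$. If $p\ne3$, then $y\kappa$ has order prime to $p$, and it has no fixed point since $(y\kappa)^4=\kappa$. If $p=3$, the trace is the number of fixed points of $\kappa$ on the finite set $\tilde V^z$, which is zero.

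Consequently $y$ has the same trace on all three $\mu$-isotypic parts of $H^*_c(\tilde V,\ql)$. Two of these parts are $H^*_c(V,\Cal L)$ and $H^*_c(V,\ql)$, and the trace on the latter is $\chi(V^y)$. This proves (a) and (b).

\subhead 3.2\endsubhead
Assume that $p\ne2$. The torus $Z_L^0$ contains exactly three involutions, and $Z_L$ contains no others. An element $w\in\cw$ of order $3$ satisfies $1+w+w^2=0$ on cocharacters, so it fixes none of the three and permutes them cyclically.

Let $z$ be one of these involutions. Its centralizer $G_z$ is a connected reductive group containing $L$. Let $u$ be a regular unipotent element of $G_z$. We show:

(a) {\it $z$ has exactly three fixed points on $X_u$.}
\nl
We need two standard properties of a regular unipotent element of a connected reductive group \cite{SS, III.1}. A semisimple element commuting with it is central. Also, it lies in exactly one parabolic subgroup of each conjugacy class, and its image in the reductive quotient of that subgroup is regular.

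Let $xP\in X_u^z$. The image of $x\inv zx$ in $P/U_P=L$ is an involution. It commutes with the image of $x\inv ux$, which is regular unipotent. So it lies in $Z_L$ and depends only on $xP$; call it $\tau(xP)$. It suffices to prove that each involution $z'\in Z_L$ is a value of $\tau$ exactly once.

Choose $n\in N_G(L)$ with $n\inv zn=z'$. Every semisimple element of $z'U_P$ is $U_P$-conjugate to $z'$. Hence, if $\tau(xP)=z'$, the representative $x$ can be chosen with $x\inv zx=z'$, that is, with $x\in G_zn$. Therefore
$$\tau\inv(z')=X_u\cap(G_znP/P).$$
Now $G_znP/P$ is identified with $G_z/(G_z\cap nPn\inv)$, and $G_z\cap nPn\inv$ is a parabolic subgroup of $G_z$ with Levi subgroup $L$. So $u$ has exactly one fixed point on $G_znP/P$. At that point the image of $u$ in the reductive quotient is regular, so the point lies in $X_u$. This proves (a).

We deduce:

(b) {\it $z$ has two or three fixed points on $X'_u$.}
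\nl
Let $xQ\in(X'_u)^z$. By 1.2(a), the points of $X_u^z$ above $xQ$ are the common fixed points of $z$ and $u$ on the line $xQ/P$. These are the fixed points of $zu$, since $z,u$ are its Jordan components. They form a nonempty set, which is finite by (a) and hence has at most two elements. So $X_u^z\to(X'_u)^z$ is surjective with fibres of size at most two, and (b) follows from (a).

\head 4. The main result\endhead

\subhead 4.1\endsubhead
Assume that $p\ne2$ and let $z,u$ be as in 3.2. By 3.1(a) and 3.2(a), the trace of $z$ on $H^*_c(X_u,\cs)$ is $3$. By 1.5(b), we then have $u\in C_h$ for some $h$, and
$$t\dim F_h=3,$$
where $t=\pm1$ is the scalar by which $z$ acts on $\ce_{h,u}$. By 2.2 this forces $h=3$ and $t=1$. Using 2.3(a), 3.1(a) and 3.2(b), we obtain
$$\dim F_3^\sigma=\tr(z,H^*_c(X'_u,\cs'))=|(X'_u)^z|\ge2.$$
But the $\sigma$-invariants of $\rho'+\epsilon$ have dimension $1$. So 2.2(a) gives $E_3=\rho$ and $F_3=\rho+1$.

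\subhead 4.2\endsubhead
Now assume that we are in case 0.1(a), with $p=2$ allowed, and let $u\in C_3$. Let $R_u$ be the set of $xP\in X_u$ such that $u$ acts nontrivially on the line $xQ/P$. Equivalently, the image of $x\inv ux$ in $Q/U_Q$ is regular unipotent. This is the variety denoted ${}'\Cal P_u^{reg}$ in \cite{L5}. We show:

(a) $\chi(R_u)=\tr(\sigma,F_3)$.
\nl
Let $V_0$ be the closed subset of $X'_u$ where $u$ acts trivially on the line. By 1.2(a), the proper map $X_u\to X'_u$ is a $\bold P^1$-bundle over $V_0$, and it restricts to a bijection $R_u\to X'_u-V_0$. Hence
$$\chi(X_u)=\chi(R_u)+2\chi(V_0),\qquad\chi(X'_u)=\chi(R_u)+\chi(V_0).$$
By 3.1(b), 1.5(b) and 2.3(a), the left sides are $\dim F_3$ and $\dim F_3^\sigma$. So $\chi(R_u)=2\dim F_3^\sigma-\dim F_3$, which is (a).

Since $\sigma$ has trace $1$ on $\rho+1$, we have proved the following.

\proclaim{Theorem 4.3} Assume that $p\ne2$.

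(a) In both cases 0.1(a) and 0.1(b), and for either choice of $\cs_0$, the generalized Springer correspondence is
$$E_0=1,\quad E_1=\epsilon,\quad E_3=\rho,\quad E_4=\rho',\quad E_9=\epsilon',\quad E_{12}=s.$$

(b) In case 0.1(a) we have $\chi(R_u)=1$ for $u\in C_3$.
\endproclaim

For type $E_6$ this is \cite{L5, Theorem 5.5}. For type $E_8$ it is \cite{L5, Conjecture 6.2}, first proved in \cite{H}.

\head 5. Final comments\endhead

\subhead 5.1\endsubhead
This section concerns bad characteristic and is not needed for \cite{L5, Theorem 5.5}. We first derive 1.5(a) for bad $p$ from \cite{L2, 24.4}, which holds in every characteristic by \cite{L4, 3.10}.

We may take $\bold k=\bar{\bold F}_p$. Choose a split Frobenius map $\text{Fr}$, relative to $\bold F_r$, which fixes all unipotent classes and their irreducible equivariant local systems. Normalize the Frobenius structures as in \cite{L2, 24.2}. The cited theorem says that the characteristic function of $IC(\bar C_i,\ce_i)$ for $\text{Fr}^n$ is the linear combination of those of the $\ce_h$ with coefficients $\Pi_{h,i}(r^n)$. These coefficients are integers for all $n\ge1$, so the rational functions $\Pi_{h,i}$ are polynomials.

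Let $\ce$ be an irreducible equivariant local system on a unipotent class. The characteristic functions of such local systems are linearly independent. So the alternating trace of $\text{Fr}^n$ on the multiplicity spaces of $\ce$ in the cohomology sheaves of $IC(\bar C_i,\ce_i)$ is $\Pi_{h,i}(r^n)$ if $\ce=\ce_h$, and is zero for other $\ce$. Both sides are linear combinations of exponential functions of $n$. The equality therefore persists at $n=0$, where it is 1.5(a).

\subhead 5.2\endsubhead
We show:

(a) {\it Theorem 4.3 also holds in case 0.1(a) with $p=2$.}
\nl
By 2.2(a) and 4.2(a), $\chi(R_u)$ is $1$ if $E_3=\rho$ and $-1$ otherwise. So it suffices to see that $\chi(R_u)$ is the same for $p=2$ as for $p=5$.

Work over $\bold F_r$, with $G$ split, $u$ rational and $r$ a sufficiently divisible power of $p$. Let $\delta$ be the characteristic function of the regular unipotent elements in $M(\bold F_r)$, where $M=Q/U_Q$. Then $|R_u(\bold F_r)|$ is the value at $u$ of the Harish-Chandra induction of $\delta$. All simple factors of $M$ have type $A$. Hence $\delta$ is a linear combination of Green functions of $M$, with coefficients given by rational functions of $r$ that do not depend on $p$.

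Harish-Chandra induction takes Green functions to Green functions \cite{DL, 8.2}. By \cite{L3} and \cite{L2, \S24}, the Green functions of $G$ at $u$ are given by polynomials in $r$ determined by the ordinary Springer correspondence. In type $E_6$ that correspondence is the same for $p=2$ and $p=5$, see \cite{S}. Thus in both characteristics $|R_u(\bold F_r)|$ is given by the same rational function of $r$. As in 5.1, this function is a polynomial and its value at $1$ is $\chi(R_u)$. This proves (a).

\widestnumber\key{BM}
\Refs
\ref\key{BM}\by W. Borho and R. MacPherson\paper Partial resolutions of nilpotent varieties\jour Ast\'erisque\vol101--102\yr1983\pages23--74\endref
\ref\key{CH}\by D. Ciubotaru and X. He\paper Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index\jour Adv. Math.\vol283\yr2015\pages1--50\endref
\ref\key{DL}\by P. Deligne and G. Lusztig\paper Representations of reductive groups over finite fields\jour Ann. of Math.\vol103\yr1976\pages103--161\endref
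\ref\key{H}\by J. Hetz\paper On the generalised Springer correspondence for groups of type $E_8$\jour Represent. Theory\vol27\yr2023\finalinfo arXiv:2207.06382\endref
\ref\key{L1}\by G. Lusztig\paper Intersection cohomology complexes on a reductive group\jour Invent. Math.\vol75\yr1984\pages205--272\endref
\ref\key{L2}\by G. Lusztig\paper Character sheaves, V\jour Adv. Math.\vol61\yr1986\pages103--155\endref
\ref\key{L3}\by G. Lusztig\paper Green functions and character sheaves\jour Ann. of Math.\vol131\yr1990\pages355--408\endref
\ref\key{L4}\by G. Lusztig\paper On the cleanness of cuspidal character sheaves\jour Mosc. Math. J.\vol12\yr2012\pages621--631\endref
\ref\key{L5}\by G. Lusztig\paper On the generalized Springer correspondence\jour Proc. Sympos. Pure Math.\vol101\yr2019\finalinfo Numbering as in arXiv:1608.02223\endref
\ref\key{R}\by M. Reeder\paper Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups\jour Compositio Math.\vol129\yr2001\pages149--181\endref
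\ref\key{S}\by N. Spaltenstein\paper On the generalized Springer correspondence for exceptional groups\jour Adv. Stud. Pure Math.\vol6\yr1985\pages317--338\endref
\ref\key{SS}\by T. A. Springer and R. Steinberg\paper Conjugacy classes\inbook Lecture Notes in Math. 131\publ Springer\yr1970\pages167--266\endref
\endRefs
\enddocument
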